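\documentclass[reprint,aps,prl,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title{A parity law for symmetry re-breaking in classical and quantum Ising magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quench inside the ordered phase of a two-dimensional Ising magnet can destroy the order and let it re-form with the opposite sign. This symmetry re-breaking was found in simulations of classical spins [F. Balducci, A. Chandran, and R. Moessner, arXiv:2507.17386], without a quantitative law for the sign. We derive such a law for the infinite square lattice with weak initial fluctuations, using no gaussian closure. Above the dynamical transition, dividing the variance of the fluctuations by a number $\rho^2$, fixed by a Lam\'e equation, delays the evolution by half a period and reverses the magnetization. We prove this through the breakup of the oscillations and for any fixed time afterwards, so that the sign is log-periodic in the variance. At the dynamical transition we solve the nonlinear stage in closed form, obtaining the domain pattern, the fraction of reversed spins and the width of the transition. Both results also hold for the unitary dynamics of quantum spins $S\gg1$, where zero-point motion is the only noise. The late-time coarsening itself is not controlled.
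\end{abstract}

\maketitle

Whether a magnet remembers its orientation after a quench is a basic question of nonequilibrium physics. One expects that it does when the final energy lies in the ordered phase. Quantum simulators can now test such expectations in two dimensions (2D), where they have revealed long-lived oscillations of the order parameter and the coarsening of domains~\cite{Manovitz,Bensch}.

Our starting point is the work of Balducci, Chandran, and Moessner~\cite{BCM}, who simulated the classical transverse-field Ising model. Between a dynamical transition at $g_{\rm dyn}=2$ and the thermodynamic one at $g_c\simeq2.4$, they found that the magnetization oscillates, breaks up into domains, and then re-orders with either sign. They called this \emph{symmetry re-breaking}. They related the sign to the parity of the number of oscillations, found its dependence on the quench parameters to be complicated, and described the onset of the breakup by a gaussian approximation to a $\phi^4$ theory. A sensitive final sign had been found earlier in perturbed fully connected models~\cite{Lerose}. More recently, Bensch \emph{et al.}~\cite{Bensch} measured the damping of the oscillations in Rydberg arrays and modeled it with spin waves about the mean-field (MF) orbit. These treatments of the short-range problem lose control once the fluctuations are comparable to the MF, which is when the domains form.

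We follow the spin model itself through this nonlinear stage, rigorously, in the limit of weak initial fluctuations. We obtain an exact law for the sign above $g_{\rm dyn}$ and an explicit solution at $g_{\rm dyn}$. We then show that both survive in the quantum model at large spin, a regime that Ref.~\cite{BCM} left for future work. The proofs are in the End Matter.

\paragraph{Model and quench protocol.}

We take unit spins on the square lattice, with $H=-\sum_{\ev{ij}}S_i^zS_j^z-g\sum_iS_i^x$ and dynamics
\begin{equation}
\label{eq:eom}
\partial_t\vec S_i=V_i\equiv-\Big(g\hat x+\hat z\sum_{j\in\partial i}S_j^z\Big)\wedge\vec S_i .
\end{equation}
In the quantum model, $\vec S_i$ is a spin-$S$ operator divided by $S$, and the Hamiltonian is $SH$. Equation~\eqref{eq:eom} is then the exact Heisenberg equation. The thermodynamic limit is always taken first, and $m(t)=\ev{S_i^z(t)}$.

The initial state is polarized along $\hat z$, with transverse variance $\eps=\ev{(S_i^x)^2}$. Classically, the spins are independent and identically distributed, symmetrically about $\hat z$, with $\ev{|\vec S_i-\hat z|^p}\le C_p\eps^{p/2}$ for all $p$. An example is the weight $e^{4S_i^z/T}$ at low temperature $T$. The pre-quench excess energy density is $\simeq4\eps$. In the quantum model we start from the fully polarized ground state at $g=0$, for which $\eps=1/2S$.

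For $\eps=0$ and $g>2$, all spins follow the MF orbit
\begin{equation}
\label{eq:MF}
\bar S(t)=(\kappa\sn^2v,\ \sn v\dn v,\ \cn v),\qquad v=gt,
\end{equation}
where the Jacobi functions have modulus $\kappa=2/g$ and quarter period $K$. After half a period, $\tau=2K/g$, the orbit returns to itself up to the Ising symmetry $R={\rm diag}(1,-1,-1)$.

\paragraph{Resonance of the spin waves.}

A spin wave of momentum $k$ feels the lattice only through $\gamma=\gamma_k=(\cos k_x+\cos k_y)/2$. Setting $\delta S^z=f(v)\sn v$ turns its equation of motion into
\begin{equation}
\label{eq:lame}
f''+\kappa^2\big(1-2\gamma\sn^2v\big)f=0 .
\end{equation}
This is a Lam\'e equation, as for oscillating scalar fields~\cite{Greene}, except that here the momentum sets its degree instead of its eigenvalue. Let $\rho(\gamma)\ge1$ be the largest modulus of its Floquet multipliers over $0\le v\le2K$, and let
\begin{equation}
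\rho=\max_{|\gamma|\le1}\rho(\gamma),\qquad \mu=\tau^{-1}\ln\rho .
\end{equation}
We show that $\rho>1$ for all $2<g\le\sqrt{10}$, except possibly at the single field $g_0\simeq2.5$ where $2\kappa K=\pi$. This includes the window $2<g<2.4$ of Ref.~\cite{BCM}. The longest wavelengths are stable, so the instability is a parametric resonance at finite momentum.

After $n$ half periods, the fluctuations have amplitude $A_n$, defined by
\begin{equation}
\label{eq:An}
A_n^2=\eps\int\!\frac{d^2k}{(2\pi)^2}\,\rho(\gamma_k)^{2n}\simeq c\,\eps\,\rho^{2n}n^{-\beta}.
\end{equation}
Here $\beta=1/2$, unless the only maximum of $\rho(\gamma)$ is at $\gamma=-1$ and has nonzero slope, in which case $\beta=1$. Let $t_*$ be the first time $n\tau$ at which $A_n\ge1$. Then $t_*=\tau\chi+O(1)$, with
\begin{equation}
\label{eq:chi}
\chi=\frac{\ln(1/\eps)+\beta\ln\ln(1/\eps)}{2\ln\rho}.
\end{equation}

\paragraph{Parity law.}

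The nonlinear stage remembers the initial noise only through $A_n$ and the parity of $n$.

\emph{Result 1. Fix $2<g\le\sqrt{10}$, $g\neq g_0$. For each $A>0$ there is a translation-invariant random solution $\Omega^A(s)$, $s\in\mathbb R$, of the classical Eq.~\eqref{eq:eom} with the following property. If $\eps\to0$ and $n\to\infty$ with $A_n\to A$, then for every fixed $s$}
\begin{equation}
\label{eq:limit}
R^n\,\vec S_i(n\tau+s)\ \longrightarrow\ \Omega_i^A(s),
\end{equation}
\emph{in the sense that all equal-time correlation functions converge. The limit is the same for classical and quantum spins.}

The state $\Omega^A$ emerges from the MF orbit at $s=-\infty$, seeded by a gaussian wave on the resonant momenta. Its variance $1-|\ev{\Omega^A_i}|^2$ is strictly positive. Hence $t_*$ is the true lifetime of the MF motion: the variance of a spin stays bounded away from zero at $t_*$, and it tends to zero whenever $t_*-t\to\infty$.

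Now compare two quenches with $\eps/\eps'\to\rho^2$. By Eq.~\eqref{eq:An}, $A_{n+1}(\eps')/A_n(\eps)\to1$. They therefore reach the same state $\Omega^A$, half a period apart and with one extra factor of $R$. This gives the \emph{parity law}
\begin{equation}
\label{eq:parity}
m_{\eps'}(t+\tau)=-m_\eps(t)+o(1),
\end{equation}
uniformly for $0\le t\le t_*+s$, however large the fixed delay $s$. Long before $t_*$, Eq.~\eqref{eq:parity} is just the antiperiodicity of the MF. Its content is that it persists after the MF has broken down. In the quantum model, it says that multiplying $S$ by $\rho^2$ reverses the magnetization.

Let $M_A(s)$ be the magnetization of $\Omega^A(s)$. Applying Eq.~\eqref{eq:limit} with $n$ and with $n+1$ gives, for all $s$,
\begin{equation}
\label{eq:dsi}
M_{\rho A}(s)=-M_A(s+\tau).
\end{equation}
The function $M_A$ is analytic in $s$ and approaches $\cn(gs)$ as $s\to-\infty$. It thus vanishes only at isolated times, so the parity law never reduces to $0=0$ on a time interval.

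Equation~\eqref{eq:dsi} also constrains arbitrarily late times. First, if $M_A(s)$ has a limit as $s\to\infty$, then $M_{\rho A}(s)$ has the opposite limit. Since $\ln A_n/\ln\rho=n-\chi+{\rm const}+o(1)$, the final magnetization, wherever it exists, takes the form
\begin{equation}
\label{eq:stripes}
m_\infty=F_g(\chi),\qquad F_g(\chi+1)=-F_g(\chi),
\end{equation}
with $\eps\to0$ taken at fixed $\chi$ modulo 2, before $s\to\infty$. The dependence on $\eps$ is thus a periodic sequence of stripes, with spacing set by the linear Eq.~\eqref{eq:lame}. On a logarithmic scale, exactly half of the quenches that re-order do so with reversed sign.

Second, $M$ is continuous and has opposite values at two corners of the rectangle $[1,\rho]\times[s,s+\tau]$, so it vanishes somewhere on it. However long one waits, some quenches are still unmagnetized.

Log-periodicity in the size of a seed is known in other settings, such as preheating~\cite{Bond} and escape across a periodic orbit~\cite{Berglund}. Here the seed is an extended random field, and the Ising symmetry turns periodicity into reversal.

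\paragraph{Exact solution at the dynamical transition.}

At $g=2$ the MF orbit is a separatrix, which ends at the saddle point $\hat x$. Reference~\cite{BCM} argued that fluctuations push different regions to different sides of it. We make this picture exact. Write $g=2+\delta$, and now define $t_*\simeq\frac14\ln(1/\eps)$ and $\sigma$ by
\begin{equation}
\label{eq:sigma}
\sigma^2=\frac{\eps}{4\pi t_*},\qquad \sigma e^{2t_*}=8 .
\end{equation}

\emph{Result 2. Let $\eps\to0$ with $\delta/2\sigma\to\ell\in\mathbb R$, for classical or quantum spins. At time $t_*+s$, with $s$ fixed, the spins at the sites nearest to $\sqrt{2t_*}\,r$ converge, jointly for any finite set of points $r\in\mathbb R^2$, to}
\begin{gather}
\label{eq:Sigma}
\Sigma(\eta)=\bigg(\frac{(1-\eta^2)^2}{(1+\eta^2)^2},\ \frac{2\eta(\eta^2-1)}{(1+\eta^2)^2},\ \frac{2\eta}{1+\eta^2}\bigg),\\
\eta=e^{2s}\,[\xi(r)-\ell\,].\nonumber
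\end{gather}
\emph{Here $\xi$ is the centered gaussian field with covariance $e^{-|r-r'|^2/2}$, known as the Bargmann-Fock field.}

The fraction of reversed spins is therefore
\begin{equation}
p_\downarrow=\tfrac12\big[1+\erf(\ell/\sqrt2)\big].
\end{equation}
The dynamical transition is rounded over $|\delta|\sim\sqrt{\eps/\ln(1/\eps)}$, or $(S\ln S)^{-1/2}$ in the quantum model. For $\ell>0$ the magnetization is negative at every $s$.

For $\ell=0$ the magnetization vanishes at every $s$, although $\ev{(S_i^z)^2}$ is of order one. The signs of two spins at distance $d\sim\sqrt{t_*}$ have correlation $\frac2\pi\arcsin e^{-d^2/4t_*}$, so the long-range order is lost completely. The reversed region $\{\xi<\ell\}$ of the limiting pattern has an unbounded component if and only if $\ell>0$~\cite{RV}. In this sense the dynamical transition becomes a percolation transition of the domains.

Similar pictures describe dissipative ordering from an unstable state~\cite{Suzuki,OJK}. The closest rigorous result is that of Hairer, L\^e, and Rosati~\cite{HLR}, who obtained Bargmann-Fock domains for the Allen-Cahn equation. In Result 2 the dynamics is reversible and starts from an ordered state.

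\paragraph{Role of fluctuations.}

Both results have the same origin. The linear dynamics selects a narrow set of momenta, and so turns weak independent noise into a gaussian field. Near $t_*$ this field is of order one and no truncation is accurate. However, a high-order expansion stopped at $t_*-s_1$ has an error that falls faster in $s_1$ than the exact flow can amplify it. This idea is due to Grenier~\cite{Grenier}, and we use it in norms that do not depend on the volume.

For quantum spins, the classical limit at fixed time~\cite{FKL} does not suffice, because $t_*\sim\ln S$. We control the quantum moments until the amplified fluctuations far exceed the zero-point ones, and compare with the classical flow only from then on.

\paragraph{Outlook.}

We have shown that the sign in symmetry re-breaking obeys a discrete scale invariance, solved the formation of domains at $g_{\rm dyn}$, and extended both results to large quantum spins. Equation~\eqref{eq:parity} has no fitting parameter and can be tested by varying the pre-quench temperature.

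Three limitations remain. We have not proved that coarsening ends in an equilibrium phase, nor that the limits $\eps\to0$ and $s\to\infty$ commute. Equation~\eqref{eq:stripes} fixes the period of the stripes, but not their offset. Finally, the results are asymptotic and do not cover $S=1/2$, where classical sampling of the quantum noise can fail~\cite{Bensch}.

\appendix
\begin{center}\textbf{END MATTER}\end{center}

Constants $C$ may depend on $g$, on auxiliary exponents and on the order of a moment, but not on $\eps$, time or the volume. For a translation-invariant random field, $\|u\|_p=\ev{|u_i|^p}^{1/p}$.

\section{Spectrum of the spin waves}

For any uniform solution $\bar S$, the deviation $u_i=\vec S_i-\bar S$ obeys exactly
\begin{equation}
\label{eq:u}
\partial_tu=L(t)u+Q(u,u),
\end{equation}
with $Q(u,u')_i=-\big(\sum_{j\in\partial i}u_j^z\big)\hat z\wedge u'_i$. In Fourier space,
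\begin{equation}
L_\gamma u=-(g\hat x+4\bar S^z\hat z)\wedge u-4\gamma u^z\,\hat z\wedge\bar S .
\end{equation}
We write $G(t,t')$ for the propagator of $L$, $G_\gamma$ for its $3\times3$ Fourier symbol and $G_r$ for its kernel. The linear flow conserves $\bar S\cdot u$.

For the orbit~\eqref{eq:MF}, substitution shows that the solutions with $\bar S\cdot u=0$ are
\begin{equation}
\begin{aligned}
u^x&=\kappa^{-1}f'\dn v-\kappa f\sn v\cn v,\\
u^y&=-f\cn v\dn v-f'\sn v,\qquad u^z=f\sn v,
\end{aligned}
\end{equation}
where $f$ solves Eq.~\eqref{eq:lame}. Both $u$ at $v=0$ and $Ru$ at $v=2K$ equal $(f'/\kappa,-f,0)$. The eigenvalues of the half-period map $\mathcal M_\gamma=RG_\gamma(\tau,0)$ are therefore 1 and the two multipliers of Eq.~\eqref{eq:lame}. These two have product 1, and we call their sum $\Delta(\gamma)$. Instability means $|\Delta|>2$.

Let $f_1$ and $f_2$ be the even and odd solutions, with $f_1(0)=f_2'(0)=1$. For an even potential~\cite{MW},
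\begin{equation}
\label{eq:Delta}
\Delta+2=4f_1(K)f_2'(K),\quad \Delta-2=4f_1'(K)f_2(K).
\end{equation}
Differentiating Eq.~\eqref{eq:lame} in $\gamma$ gives, for either solution,
\begin{equation}
\label{eq:wronski}
(f\partial_\gamma f'-f'\partial_\gamma f)\big|_{K}=2\kappa^2\!\int_0^K\! f^2\sn^2v\,dv>0 .
\end{equation}
At $\gamma=1$ we have $f_1=\dn$, $f_1'(K)=0$ and $f_2(K)>0$. Hence $\Delta(1)=2$ and $\Delta'(1)>0$, so long wavelengths are stable.

To find an instability, consider $-\partial_v^2+2\gamma\kappa^2\sn^2v$ on $[0,K]$. Let $E_{DN}(\gamma)$ be its lowest eigenvalue with a Dirichlet condition at $0$ and a Neumann condition at $K$. Define $E_{ND}$ and $E_{DD}$ likewise. At $\gamma=1$, the positive function $\dn$ is the Neumann ground state, with eigenvalue $\kappa^2$. Thus $E_{DN}(1)>\kappa^2$.

At $\gamma=-1$ we use the trial function $\sin(\pi v/2K)$. It is at most $\sn v$, because the Jacobi amplitude is concave on $[0,K]$. This gives
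\begin{equation}
E_{DN}(-1)\le(\pi/2K)^2-\tfrac32\kappa^2<1-\tfrac32\kappa^2,
\end{equation}
which is at most $\kappa^2$ for $g\le\sqrt{10}$. So $E_{DN}(\gamma_o)=\kappa^2$ for some $\gamma_o\in(-1,1)$. There $f_2'(K)$ vanishes, and by Eq.~\eqref{eq:wronski} it changes sign. Moreover, $\gamma_o=0$ only if $2\kappa K=\pi$, that is, $g=g_0$.

For $\gamma_o\neq0$ the potential is strictly monotone. If it increases, replace the $DN$ ground state by its decreasing rearrangement. This preserves the norm, does not raise the kinetic energy, and strictly lowers the potential energy~\cite{Kawohl}. The new function vanishes at $K$, so $E_{ND}<E_{DN}$. If the potential decreases, the mirror argument gives $E_{DN}<E_{ND}$. All higher $ND$ eigenvalues are at least $E_{DD}>E_{DN}$.

In either case $\kappa^2$ is not an $ND$ eigenvalue at $\gamma_o$, so $f_1(K)\neq0$. By Eq.~\eqref{eq:Delta}, $\Delta<-2$ on one side of $\gamma_o$. This proves $\rho>1$.

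The function $\Delta(\gamma)$ is entire, of order at most $1/2$. At a zero $\gamma_l$ there is a solution with multiplier $i$. Multiplying Eq.~\eqref{eq:lame} by its conjugate and integrating over a period shows that $\gamma_l$ is real. Hadamard factorization then gives $(\Delta'/\Delta)'=-\sum_l(\gamma-\gamma_l)^{-2}<0$. Hence $\rho(\gamma)$ attains its maximum at finitely many points, and those that are stationary are nondegenerate.

These points avoid $\gamma=1$ and the van Hove point $\gamma=0$, where $\Delta=2\cos2\kappa K$. Away from $\gamma=0$, the density of states of $\gamma_k$ is continuous and positive, up to the band edges. Laplace's method now yields Eq.~\eqref{eq:An}. It also shows that the normalized measure $\propto\rho(\gamma_k)^{2n}d^2k$ converges to a probability measure $\varpi$ on the resonant momenta.

\section{Linear stage}

We treat the two results together. For Result 1, $t_*$ stands from now on for the time $n\tau$ in Eq.~\eqref{eq:limit}. For Result 2 we set $\mu=2$ and $\beta=1$. In both cases
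\begin{equation}
a(t)=\sqrt\eps\,e^{\mu t}(1+t)^{-\beta/2}
\end{equation}
is of order one at $t_*$.

\emph{Propagator for Result 1.} Since $L(t+\tau)=RL(t)R$,
\begin{equation}
R^nG_\gamma(n\tau+s,0)=G_\gamma(s,0)\mathcal M_\gamma^n .
\end{equation}
Near the maxima of $\rho(\gamma)$, we have $\mathcal M_\gamma^n=[\pm\rho(\gamma)]^nP_\gamma+O(1)$, with $P_\gamma$ a real rank-one projector. Elsewhere the growth rate is uniformly smaller than $\mu$.

\emph{Propagator for Result 2.} We choose for $\bar S$ the separatrix at the actual field $g=2+\delta$:
\begin{equation}
\bar S^z=\tfrac{\lambda_1}{2}\sech\lambda_1t,\qquad \bar S^x=1-\tfrac2g(\bar S^z)^2,
\end{equation}
where $\lambda_\gamma=\sqrt{g(4\gamma-g)}$. It starts at $\bar S^x=\delta/2$, so $\ev{u(0)}=-\frac\delta2\hat x+O(\eps)$.

As $t\to\infty$, $L_\gamma(t)$ converges exponentially to its value at $\hat x$, whose eigenvalues are $0$ and $\pm\lambda_\gamma$. Gronwall's inequality gives $|G_\gamma(t,t')|\le Ce^{\lambda_\gamma(t-t')}$ near $\gamma=1$, and a uniformly smaller rate elsewhere. By Duhamel's formula, $e^{-\lambda_\gamma t}G_\gamma(t,0)$ converges, uniformly near $(\gamma,g)=(1,2)$, to a continuous matrix of rank one.

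At $(\gamma,g)=(1,2)$, a tangent perturbation behaves as $u\simeq\eta_0e^{2t}(0,-2,2)$, while $\bar S^y\simeq\bar S^z\simeq2e^{-2t}$. The linearized energy $-4\bar S^zu^z-2u^x$ is conserved. It equals $-2u^x(0)$ initially and, using $\bar S\cdot u=0$, tends to $-16\eta_0$. Thus
\begin{equation}
\label{eq:eta0}
\eta_0=u^x(0)/8 .
\end{equation}

\emph{Bound in real space.} In both cases, for any $\mu_+>\mu$,
\begin{equation}
\label{eq:l1}
\sum_r|G_r(t,t')|\le Ce^{\mu_+(t-t')},\qquad t\ge t'.
\end{equation}
Indeed, the Dyson series needs $|r|$ hops to reach $r$, so the sites with $|r|>C(1+t-t')$ contribute at most 1. By Cauchy-Schwarz and Parseval, the others contribute at most $C(1+t-t')\sup_\gamma|G_\gamma|$.

\emph{Gaussian limit.} Let $w^0(t)=G(t,0)u(0)$. The initial state is a product state, so each cumulant of $w^0$ is a sum of single-site cumulants. For operators, the same holds with the order of the factors kept fixed. A cumulant of order $q\ge2$ is thus bounded by $C\eps^{q/2}\sum_r|G_r|^q$. Parseval's identity and Laplace's method give
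\begin{equation}
\eps\sum_r|G_r|^2\le Ca^2,\quad \sqrt\eps\max_r|G_r|\le\frac{Ca}{(1+t)^{\beta/2}} .
\end{equation}
The mean of $w^0$ is $O(a)$ up to time $t_*+O(1)$. Therefore all moments of degree $p$ are at most $Ca(t)^p$, and the cumulants with $q\ge3$ vanish in the limit at $t=t_*+s$.

The single-site covariance is $\eps(\Pi+iJ)+O(\eps^2)$, with $\Pi={\rm diag}(1,1,0)$. The real antisymmetric matrix $J$ encodes the commutator and is absent classically. It drops out of the limit, since $PJP^T=0$ for any $P$ of rank one.

For Result 1 the mean is negligible. The moments of $R^nw^0(t_*+s)$ converge to those of the centered gaussian field $w_\infty(s)$ with covariance
\begin{equation}
A^2\!\int\! d\varpi(k)\,e^{ik\cdot r}\,G_\gamma(s,0)P_\gamma\Pi P_\gamma^TG_\gamma(s,0)^T .
\end{equation}
The sign of the multiplier has cancelled.

For Result 2 only $k\sim t_*^{-1/2}$ contributes, and there $\lambda_{\gamma_k}t=2t-k^2t/2+o(1)$. In Eq.~\eqref{eq:eta0}, $u^x(0)$ is thus replaced by a smoothed field with mean $-\delta/2$ and covariance $\sigma^2e^{-d^2/4t_*}$ at distance $d$. By Eq.~\eqref{eq:sigma}, the limit around the site $\sqrt{2t_*}\,r$ is the locally uniform field
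\begin{equation}
w_\infty(s)=e^{2s}[\xi(r)-\ell\,]\,(0,-2,2).
\end{equation}
In both cases $w_\infty$ solves the limiting linear equation, and $\|w_\infty(s)\|_p$ is bounded above and below by multiples of $e^{\mu s}$.

\section{Nonlinear stage}

We measure time from $t_*$. For Result 1 we also apply $R^n$, which maps solutions to solutions. Fix $\mu_-<\mu<\mu_+<2\mu_-$. Consider translation-invariant random classical solutions, started at a time $s_0\to-\infty$, whose linear part $w(s)=G(s,s_0)u(s_0)$ has two properties:
\begin{enumerate}
\item[(i)] $\|w(s)\|_p\le Ce^{\mu_-s}$ for $s_0\le s\le0$ and every $p$;
\item[(ii)] for fixed $s$, the finite-dimensional distributions of $w(s)$ converge to those of $w_\infty(s)$.
\end{enumerate}
The classical quench has both, with $s_0=-t_*$, because $a(t_*+s)\le Ce^{\mu s}(1+|s|)^{\beta/2}$. We show that they determine the nonlinear limit.

\emph{Stability.} Let $\vec S$ solve Eq.~\eqref{eq:eom} with $|\vec S_i|\le1$. Let $X$ be any field with $\partial_sX=V(X)+\mathcal R$. Their difference $d=\vec S-X$ obeys
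\begin{equation*}
\partial_sd_i=-\Big(g\hat x+\hat z\sum_{j\in\partial i}X_j^z\Big)\wedge d_i-\sum_{j\in\partial i}d_j^z\,\hat z\wedge\vec S_i-\mathcal R_i .
\end{equation*}
The first term is orthogonal to $d_i$. So, even for unbounded $X$,
\begin{equation}
\label{eq:gronwall}
\big|\partial_s\|d\|_2\big|\le4\|d\|_2+\|\mathcal R\|_2 .
\end{equation}

\emph{Expansion.} Set $u^{(1)}=w$ and, for $q\ge2$,
\begin{equation}
\label{eq:tree}
u^{(q)}(s)=\int_{s_0}^s\!ds'\,G(s,s')\sum_{l=1}^{q-1}Q\big(u^{(l)},u^{(q-l)}\big)(s').
\end{equation}
Since $q\mu_->\mu_+$, induction with Eq.~\eqref{eq:l1} and H\"older's inequality gives $\|u^{(q)}(s)\|_p\le Ce^{q\mu_-s}$ for $s\le0$.

Choose $N$ such that $\nu=(N+1)\mu_->4$, and let $X=\bar S+\sum_{q\le N}u^{(q)}$. Its residual consists of the terms $Q(u^{(l)},u^{(l')})$ with $l+l'>N$, so $\|\mathcal R\|_2\le Ce^{\nu s}$. As $X=\vec S$ at $s_0$, Eq.~\eqref{eq:gronwall} gives
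\begin{equation}
\label{eq:approx}
\|\vec S(s)-X(s)\|_2\le Ce^{\nu s},\qquad s_0\le s\le0 .
\end{equation}
In particular $\|u-w\|_2\le Ce^{2\mu_-s}$ and $\|u\|_2\le Ce^{\mu_-s}$.

\emph{Limit state.} Define $X_\infty$ in the same way, with $w_\infty$, the limiting propagator and $s_0=-\infty$. It obeys the same bounds. Since $V$ preserves lengths, $|X_{\infty,i}|$ differs from 1 by $O(e^{\nu s})$ in $\|\cdot\|_2$.

Let $Y_\infty^{s_1}$ be the exact solution that starts at time $-s_1$ from $X_\infty(-s_1)$, with each spin projected onto the unit ball. By Eq.~\eqref{eq:gronwall}, it stays within $Ce^{\nu s}$ of $X_\infty$ for $-s_1\le s\le0$. Using Eq.~\eqref{eq:gronwall} again, for $s_2>s_1$ and $s\ge-s_1$,
\begin{equation}
\label{eq:cauchy}
\|Y_\infty^{s_2}(s)-Y_\infty^{s_1}(s)\|_2\le Ce^{4s-(\nu-4)s_1}.
\end{equation}
So $Y_\infty^{s_1}$ converges as $s_1\to\infty$ to a solution $\Omega$.

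\emph{Convergence.} Define $Y^{s_1}$ likewise from $X$. By Eqs.~\eqref{eq:approx} and~\eqref{eq:gronwall}, $\|\vec S(s)-Y^{s_1}(s)\|_2$ obeys the bound in Eq.~\eqref{eq:cauchy}, uniformly in $\eps$.

At fixed $s_1$, cut off the time integrals in Eq.~\eqref{eq:tree} at a fixed earlier time, and the lattice sums at a finite range. The error is uniformly small in $\|\cdot\|_2$. What remains is a polynomial, with convergent coefficients, in finitely many values of $w$ at the cutoff time. By (ii), $X(-s_1)$ therefore converges in law to $X_\infty(-s_1)$.

The flow over a finite time depends continuously on the initial spins in the product topology, by locality. Hence $Y^{s_1}(s)$ converges in law to $Y_\infty^{s_1}(s)$. Taking $\eps\to0$ and then $s_1\to\infty$ proves that $\vec S(s)$ converges in law to $\Omega(s)$. The argument applies jointly around finitely many sites, however far apart.

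This proves Result 1 for classical spins. For Result 2, $\Sigma(\eta)$ with $\eta\propto e^{2s}$ is an exact uniform solution at $g=2$, with expansion $\hat x+\eta(0,-2,2)+O(\eta^2)$. Its Taylor coefficients obey the recursion~\eqref{eq:tree}, so it lies within $Ce^{\nu s}$ of $X_\infty$. Equation~\eqref{eq:gronwall} then identifies it with $\Omega$.

\emph{Properties used in the main text.} The state $\Omega^A$ is continuous in $A$, because $w_\infty\propto A$ and Eq.~\eqref{eq:cauchy} is locally uniform in $A$. It is analytic in $s$, being a bounded solution of a polynomial equation in $\ell^\infty$. Its variance is positive for very negative $s$, where $w_\infty$ dominates. It is then positive for all $s$, since a deterministic uniform state remains so in both directions of time.

In Eq.~\eqref{eq:parity}, the two sides agree up to $O(e^{-\mu_-s_1})+o(1)$ for $t\le t_*-s_1$, as both follow the MF. On the remaining bounded interval, we apply Eq.~\eqref{eq:limit} along subsequences on which $A_n$ converges. The convergence is uniform there because $|\partial_tm|\le g$.

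\section{Quantum spins}

We work on a finite torus. All bounds are independent of its size and pass to the thermodynamic limit. Operators now carry hats. Let $\Op(F)$ be the integral of $F(\vec S)\,|\vec S\rangle\langle\vec S|$ over product coherent states, normalized so that $\Op(1)=1$~\cite{Lieb}. The Husimi probability measure $\mathbb P_t$ is defined by $\int F\,d\mathbb P_t=\ev{\Op(F)}_t$, and $\|u\|_p$ refers to it.

Let $\nabla$ be the gradient on the sphere. For one spin, the projector $P=|\vec S\rangle\langle\vec S|$ obeys
\begin{equation*}
\hat S^\alpha P=\big[\vec S+\eps(\nabla+i\vec S\wedge\nabla)\big]^\alpha P,
\end{equation*}
as one checks at the north pole. Integration by parts gives $\hat S_j^\alpha\Op(F)=\Op(\mathcal S_j^\alpha F)$, with
\begin{equation}
\label{eq:left}
\mathcal S_j=(1+2\eps)\vec S_j-\eps\big(\nabla_j+i\vec S_j\wedge\nabla_j\big).
\end{equation}
Multiplication from the right gives the complex conjugate. Evaluating the commutator with the Hamiltonian, we obtain the exact equation
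\begin{gather}
\label{eq:husimi}
\partial_t\!\int\! F\,d\mathbb P_t=\int(V\cdot\nabla F+\eps DF)\,d\mathbb P_t,\\
D=-\sum_i\sum_{j\in\partial i}(2S_j^z-\nabla_j^z)(\vec S_i\wedge\nabla_i)^z .\nonumber
\end{gather}
Put $Z_p=\|u\|_p+\sqrt\eps$. We need three consequences.

(a) An ordered moment of degree $p$ of $\hat u=\hat S-\bar S$ differs from the corresponding Husimi moment by at most $C\eps Z_p^{p-2}$. Indeed, each factor of $\eps$ from Eq.~\eqref{eq:left} removes at most two powers of $u$.

(b) Take $F=|u_i|^p$ with $p$ even in Eq.~\eqref{eq:husimi}. This gives $\partial_t\|u\|_p\le4\|u\|_p+8\eps$, and so $Z_p(t)\le e^{4(t-t')}Z_p(t')$ for small $\eps$.

(c) Let $\Phi_t$ be the classical flow, and $F$ a smooth function of finitely many spins. The variational equations bound the first and second derivatives of $F\circ\Phi_t$, summed over sites, by $Ce^{2\Lambda t}$ for some fixed $\Lambda\ge\mu$. Duhamel's formula for Eq.~\eqref{eq:husimi} then gives
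\begin{equation}
\label{eq:egorov}
\Big|\int\! F\,d\mathbb P_t-\int\! F\circ\Phi_{t-t_1}d\mathbb P_{t_1}\Big|\le C\eps\,e^{2\Lambda(t-t_1)} .
\end{equation}

\emph{Growth of the moments.} Let $b(t)=\sqrt\eps\,e^{\mu_+t}$. We claim that, for any $0<\alpha<1/2$ and every $p$,
\begin{equation}
\label{eq:apriori}
Z_p(t)\le Cb(t)\quad\text{as long as}\quad b(t)\le\eps^\alpha .
\end{equation}
The operator $\hat u$ obeys Eq.~\eqref{eq:u}. Its ordered equal-time moments $W_p$ of degree $p$ thus evolve with $G^{\otimes p}$, with a source linear in $W_{p+1}$. Let $W_p^0=O(b^p)$ be the moments of $w^0$. By Eq.~\eqref{eq:l1} and (a),
\begin{equation}
\label{eq:hier}
|W_p-W_p^0|\le C\!\int_0^t\!dt'\,e^{p\mu_+(t-t')}Z_{p+1}(t')^{p+1}.
\end{equation}
For even $p$, (a) and Young's inequality also give $Z_p^p\le C(\sup|W_p|+\eps^{p/2})$.

Equation~\eqref{eq:apriori} holds at $t=0$. Suppose it holds for all $p$ up to some time. By (b), $Z_q\le C\eps^{\alpha/2}$ for all $q$ during a further time $\frac\alpha8\ln(1/\eps)$. Split the Husimi average at $|u_i|=\eps^{\alpha/4}$, and bound the upper part with a high moment $q$. This gives
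\begin{equation}
Z_{p+1}^{p+1}\le C\eps^{\alpha/4}Z_p^p+C\eps^{q\alpha/4},
\end{equation}
and for large $q$ the first term absorbs the second.

For even $p$, the quantity $y=e^{-p\mu_+t}Z_p^p$ therefore obeys $y\le C\eps^{p/2}+C\eps^{\alpha/4}\int_0^ty\,dt'$. Since $t=O(\ln(1/\eps))$, Gronwall's inequality extends Eq.~\eqref{eq:apriori} over the longer interval. Odd $p$ follow from $Z_p\le Z_{p+1}$. The number of such steps is bounded independently of $\eps$, which proves the claim. Equation~\eqref{eq:hier} now gives $|W_p-W_p^0|\le Cb^{p+1}$.

\emph{Matching to the classical flow.} Choose
\begin{equation}
t_1=t_*-\frac{\ln(1/\eps)}{4\Lambda},\qquad \alpha=\frac{\mu}{8\Lambda}.
\end{equation}
Recall that $t_*\simeq\ln(1/\eps)/2\mu$. For $\mu_+$ close to $\mu$, both $b(t_1)$ and $\eps/b(t_1)^2$ are then at most $\eps^\alpha$. By (a), the Husimi moments at $t_1$ equal $W_p^0(t_1)$ up to $C\eps^\alpha b(t_1)^p$.

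Now evolve $\mathbb P_{t_1}$ classically. By Eq.~\eqref{eq:l1}, the moments of the linear part $w(t)=G(t,t_1)u(t_1)$ equal $W_p^0(t)$ up to $C\eps^\alpha b(t)^p$. For each $p$ we may take $\mu_+$ so close to $\mu$ that this error is $o(a(t)^p)$, uniformly for $t_1\le t\le t_*$. Properties (i) and (ii) thus hold, with $s_0=t_1-t_*$, and the classical evolution of $\mathbb P_{t_1}$ converges to $\Omega$.

For $t_1\le t\le t_*+s$ with $s$ fixed, the error in Eq.~\eqref{eq:egorov} is $O(\eps^{1/2})$, whatever the distances between the spins in $F$. By Eq.~\eqref{eq:left}, spin correlation functions differ from their Husimi averages by $O(\eps)$. Before $t_1$, the spins follow the MF by Eq.~\eqref{eq:apriori}. This proves Results 1 and 2, and the parity law, for the quantum model.

\end{document}
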